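# Hahn's problem for d-orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$ we determine all $d$-orthogonal polynomial sequences whose derivatives are again $d$-orthogonal. They form one family with $(d+1)^2$ parameters. Differentiation acts on the parameters by an explicit birational map, and the polynomials are terminating matrix hypergeometric series. For $d\ge2$ the general member has no hypergeometric-type formula for its recurrence coefficients. For $d=2$ it is governed by the general solution of Painlevé VI.

## 1. Introduction

A sequence $P=(P_n)_{n\ge0}$ of monic complex polynomials with $\deg P_n=n$ is *$d$-orthogonal* (a $d$-OPS) if

$$xP_n=P_{n+1}+\sum_{j=0}^d b_{n,j}P_{n-j},\qquad \gamma_n:=b_{n+d,d}\neq0\quad(n\ge0).\tag{1}$$

Equivalently, there are linear functionals $u_0,\dots,u_{d-1}$ such that $\langle u_j,x^mP_n\rangle$ is zero for $n>md+j$ and nonzero for $n=md+j$ [17]. These are the type II multiple orthogonal polynomials on the step line. As usual in this problem, positivity is not required.

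Let $P^{[k]}$ be the sequence of $k$-th derivatives, made monic. A $d$-OPS is *Hahn-classical* if $P^{[1]}$ is a $d$-OPS. Hahn's problem is to find all such sequences.

### Previous results

For $d=1$ the answer is the Hermite, Laguerre, Jacobi and Bessel polynomials, and higher derivatives give nothing new [6, 11]. For $d\ge2$ the following was known.

- Douak and Maroni reduced the case $d=2$ to a nonlinear system for the recurrence coefficients. They found its threefold symmetric solutions [3] and a five-parameter family [5]. The symmetric case was developed further in [1, 15].
- They also characterised Hahn's property by a matrix Pearson equation [4]. That characterisation assumes that the $d$-OPS exists. It does not determine which equations occur or what the polynomials are.
- Saib [18] showed that Hahn's property passes to derivatives. Boukhemis and Zerouki [2] derived a third-order differential equation for $d=2$.
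- Lima and Loureiro [13, 14] found hypergeometric families for $d=2$, which Lima [12] extended to all $d$. Counting affine changes of variable, these have $2d+2$ parameters. I know of no larger explicit family.

### Results

Vectors are indexed by $0,\dots,d$, the subscript $+$ denotes the indices $1,\dots,d$, and $\mathbf e_j$ is a unit vector. Put $D=d/dt$ and $\theta=tD$.

A *pair* $(E,T)$ consists of a $(d+1)\times(d+1)$ matrix $T$ and a lower triangular $d\times d$ matrix $E$. The diagonal entries $\varepsilon_1,\dots,\varepsilon_d$ of $E$, called the *exponents*, must satisfy $1+k\varepsilon_j\ne0$ for all integers $k\ge1$. We extend them by $\varepsilon_{n+d}=\varepsilon_n/(1+\varepsilon_n)$. Put

$$L=1\oplus E,\qquad K=0\oplus I,\qquad \Delta(k)=kL+K.$$

The system

$$\Delta(\theta)\,y=t\,Ty,\qquad y(0)=\mathbf e_0,\tag{2}$$

has the unique formal power series solution

$$y=\sum_{k\ge0}t^k\,\Delta(k)^{-1}T\cdots\Delta(1)^{-1}T\,\mathbf e_0 .$$

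Define

$$\chi_{md+j}=D^m(y_j/t)\quad(m\ge0,\ 1\le j\le d),\qquad \tau_n=\det\big(\chi_i^{(k-1)}(0)\big)_{i,k=1}^n,\quad\tau_0=1.$$

The pair is *admissible* if $T_{0d}\neq0$ and all $\tau_n\ne0$. Its functionals are given by $\langle u_j,x^k\rangle=y_j^{(k)}(0)$.

The group $G$ of invertible lower triangular $d\times d$ matrices acts on pairs: $g$ conjugates $E$, and $1\oplus g$ conjugates $T$. This replaces $y_+$ by $gy_+$ and multiplies $\tau_n$ by a monomial in the diagonal entries of $g$.

**Theorem 1 (classification).** *The functionals of every admissible pair have a $d$-OPS. For a $d$-OPS $P$ the following are equivalent.*

- *(a) $P$ is Hahn-classical.*
- *(b) Every $P^{[k]}$ is a $d$-OPS.*
- *(c) Some $P^{[k]}$ with $k\ge1$ satisfies a recurrence of the form (1) for all large $n$, with no nonvanishing condition.*
- *(d) $P$ comes from an admissible pair.*

*The pair is unique up to $G$, which acts freely on admissible pairs. For every choice of exponents, the admissible pairs are the complement of countably many proper hypersurfaces. Hence the Hahn-classical $d$-OPS form a family with exactly $(d+1)^2$ parameters.*

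Next we define a map $\mathcal S$ on pairs with $T_{10}\ne0$. There is a unique $g\in G$, equal to the identity outside its first column, that sends $(I+E)^{-1}T_{+0}$ to $\mathbf e_1$. After applying it, the pair is *column-normalised*:

$$E=\begin{pmatrix}\varepsilon&0\\ \ell&F\end{pmatrix},\qquad T=\begin{pmatrix}a&b&\rho\\1+\varepsilon&c&\pi\\ \ell&\nu&H\end{pmatrix}.$$

Here $\ell,\nu$ are columns and $\rho,\pi$ are rows, all of length $d-1$. For $\tilde y=(u,w,z)^{\mathsf T}$, with $w$ of length $d-1$, put

$$\sigma=\frac{\varepsilon a-c}{1+2\varepsilon},\qquad h=\sigma u+\frac{\varepsilon z-\pi w}{1+2\varepsilon},\qquad \lambda=au+z-h,$$

and consider the system

$$\begin{aligned}Du&=\lambda,\\ (I+F+F\theta)w&=t\,[\ell(h-\lambda)+\nu u+Hw],\\ z+\theta\,\frac{\varepsilon z-\pi w}{1+2\varepsilon}&=t\,[ah+bu+\rho w-\sigma\lambda].\end{aligned}\tag{3}$$

Multiply the first line by $t$ and the second by $(I+F)^{-1}$. The result has the form (2), and we call its pair $\mathcal S(E,T)=(\tilde E,\tilde T)$. The new exponents are

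$$\frac{\varepsilon_2}{1+\varepsilon_2},\ \dots,\ \frac{\varepsilon_d}{1+\varepsilon_d},\ \frac{\varepsilon_1}{1+2\varepsilon_1}.\tag{4}$$

Write $(E_n,T_n)=\mathcal S^n(E,T)$, and let $\Delta_n$ be the corresponding $\Delta$.

**Theorem 2 (explicit form).** *A pair is admissible if and only if $T_{0d}\ne0$ and $(T_n)_{10}\ne0$ for all $n\ge0$. In that case $(E_n,T_n)$ is the pair of $P^{[n]}$, and*

$$P_{n+1}(x)=x^{n+1}-\sum_{m=1}^{n+1}(m-1)!\binom{n+1}{m}\Big[T_n\Delta_n(-1)^{-1}T_n\cdots\Delta_n(1-m)^{-1}T_n\Big]_{00}\,x^{n+1-m},\tag{5}$$

*where the product contains $m$ factors $T_n$. Moreover,*

$$\gamma_n=\frac{n+d}{n(1+\varepsilon_n)}\,\frac{\tau_{n-1}\tau_{n+d}}{\tau_n\tau_{n+d-1}}\qquad(n\ge1).\tag{6}$$

All the $b_{n,j}$ follow from (5) by comparing coefficients in (1). For $d=1$ the $\tau_n$ split into simple factors, which produces the classical formulas. For $d\ge2$ no such simplification exists.

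A sequence is *P-recursive* if it satisfies a nontrivial linear recurrence with coefficients polynomial in $n$. These sequences form a ring containing all polynomials, periodic sequences and hypergeometric terms.

**Theorem 3 (no closed form).** *Let $d\ge2$.*

- *(a) Every $\tau_n$ with $n\ge1$ is irreducible over $\mathbb C(\varepsilon_1,\dots,\varepsilon_d)$, as a polynomial in the remaining entries of the pair.*
- *(b) If the entries of the pair are algebraically independent over $\mathbb Q$, there are no P-recursive sequences $A_n,B_n$ with $\gamma_n=A_n/B_n$ for infinitely many $n$.*

Finally let $d=2$, and suppose that $\det(xL-T)$ has three distinct zeros. Affine changes of $x$ act by $T\mapsto\alpha T+\beta L$, so we may take the zeros to be $0,1,s$. Put $\kappa_j=1/\varepsilon_j$ and

$$\mathcal R(x)=\big[(xL-T)^{-1}\big]_{++}=\sum_{p\in\{0,1,s\}}\frac{\mathcal R_p}{x-p},\qquad \mu_p=\operatorname{tr}\mathcal R_p .$$

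Then $\mu_0+\mu_1+\mu_s=\kappa_1+\kappa_2$. Call $(\mu,\kappa)$ *generic* if $1,\mu_0,\mu_1,\mu_s,\kappa_1$ are linearly independent over $\mathbb Q$.

**Theorem 4 (Painlevé VI).** *Fix generic $(\mu,\kappa)$. Up to $G$, every pair with these data lies in a holomorphic family $(E,T(s))$ with the same data that is admissible for all but countably many $s$. For every $n\geq0$,*

$$q_n(s)=(T_n)_{00}-\frac{(T_n)_{10}(T_n)_{02}}{(T_n)_{12}}$$

*solves the sixth Painlevé equation with standard parameters*

$$\alpha=\tfrac12\Big(\kappa_1-\kappa_2+\tfrac{1+(-1)^n}2\Big)^2,\quad \beta=-\tfrac12(\mu_0+n)^2,\quad\gamma=\tfrac12(\mu_1+n)^2,\quad\delta=\tfrac12\big(1-(\mu_s+n)^2\big).$$

*Every solution of the equation for $n=0$ occurs locally as $q_0$.*

### Method and credit

The starting point is the idea of Lima and Loureiro [13]. Their moments are ratios of Pochhammer symbols. Differentiation preserves their family, shifting the parameters and exchanging the two weights, and the polynomials are terminating series in the shifted parameters.

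We replace the Pochhammer ratios by the matrix products that solve (2). Their shift and exchange then becomes $\mathcal S$. Their family has exponents $(1/(b+c+1),0)$ in their notation, and (4) sends these to $(0,1/(b+c+3))$. Their scalar moments also give the existence proof in Section 3.

System (2) is a normal form for the Laplace transform of the Pearson equation of [4]. The passage between $3\times3$ and $2\times2$ systems in Section 6 is Harnad's duality [7]. Links between Hermite–Padé approximation and Schlesinger transformations appear in [16]. The induction in Section 5 follows the co-primeness method of [10].

## 2. The normal form

### Dual series

The *dual series* $f_n=t^n+O(t^{n+1})$ of a monic sequence $P$ are defined by

$$e^{xt}=\sum_n P_n(x)f_n(t)/n!.$$

Every sequence of series of this shape comes from a unique $P$. Every power series $f$ is a unique, possibly infinite, linear combination of the $f_n$. Let $\deg f$ be the supremum of the indices that occur, and put $V_n=\operatorname{span}(f_0,\dots,f_n)$.

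If $xP_n=\sum_jX_{nj}P_j$, differentiation in $t$ gives $f_j'=\sum_n (j!/n!)X_{nj}f_n$. Hence

$$P\text{ is a }d\text{-OPS}\iff \deg f_n'=n+d\ \text{ for all }n\ge0.\tag{7}$$

In that case the coefficient of $f_{n+d}$ in $f_n'$ is $a_n=n!\,\gamma_n/(n+d)!$.

Differentiation in $x$ shows that the dual series of $P^{[k]}$ are $f_{n+k}/t^k$. Since $t^k(f/t^k)'=f'-kf/t$, condition (c) for a $d$-OPS says that $\deg(f_n/t)\le n+d$ for all large $n$.

**Lemma 1.** *Let $P$ be a $d$-OPS satisfying (c). Then $\deg(f_n/t)\le n+d$ for all $n\ge1$. The numbers $\varepsilon_n$ defined by $\deg(f_n/t+\varepsilon_nf_n')<n+d$ satisfy $\varepsilon_n\neq-1$ and $\varepsilon_{n+d}=\varepsilon_n/(1+\varepsilon_n)$.*

*Proof.* Write $Rf=f/t$. If $f(0)=0$, then $(D-R)f$ also vanishes at $0$, and

$$DRf=R(D-R)f.\tag{8}$$

Let $m\ge1$, and suppose that $Rf_j$ has finite degree for all $j>m$. Then $(D-R)f_{m+1}$ equals $mf_m$ plus a finite combination of the $f_j$ with $j>m$. By (8), $Rf_m$ has finite degree. Downward induction shows that every $Rf_m$ has finite degree.

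Let $r_n$ be the coefficient of $f_{n+d}$ in $Rf_n$. Call $m$ *bad* if $\deg Rf_m>m+d$. There are finitely many bad indices. Suppose there is one, and choose a bad $m$ with $N=\deg Rf_m$ maximal. Then $\deg Rf_j\le\max(N,j+d)$ for all $j\geq1$, and no $j\ge N-d$ is bad.

Compare the coefficients of $f_{N+d}$ in (8). For $f=f_m$ this gives $a_N=-r_N$. For $f=f_n$ with $n=N-d$ it gives

$$r_na_{n+d}=(a_n-r_n)r_{n+d}.\tag{9}$$

Together these imply $a_na_N=0$, a contradiction.

So no index is bad, and the same comparison gives (9) for all $n\ge1$. Since $r_n=-\varepsilon_na_n$, it reads $\varepsilon_n=(1+\varepsilon_n)\varepsilon_{n+d}$. This also excludes $\varepsilon_n=-1$. ∎

### Two bases of one flag

For a pair, put $\varphi_{md+j}=D^my_j$ for $0\le j<d$, and

$$U_n=\operatorname{span}(\varphi_0,\dots,\varphi_n),\qquad W_n=\det\big(\varphi_i^{(k)}(0)\big)_{i,k=0}^n,\quad W_{-1}=1.$$

Note that $D\varphi_n=\varphi_{n+d}$. System (2) can be written as

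$$y_0'=(Ty)_0,\qquad y_+/t+Ey_+'=(Ty)_+.\tag{10}$$

**Lemma 2.** *Let $T_{0d}\ne0$. Put $C_1=\dots=C_{d-1}=1$, $C_d=1/T_{0d}$ and $C_{n+d}=(1+\varepsilon_n)C_n$. Then for $n\ge1$,*

$$t\chi_n\equiv C_n\varphi_n \pmod{U_{n-1}},\qquad \chi_n+\varepsilon_n(t\chi_n)'\in U_{n+d-1}.$$

*Consequently,*

$$W_n=\frac{n!\,\tau_n}{C_1\cdots C_n}.\tag{11}$$

*Proof.* For $n\le d$ both statements follow from (10). Assume them for $n$, and put $\psi=t\chi_n$. Then

$$t\chi_{n+d}=\psi'-\chi_n\equiv(1+\varepsilon_n)\psi'\equiv C_{n+d}\varphi_{n+d}\pmod{U_{n+d-1}}.$$

Modulo $U_{n+2d-1}$ we have $(t\chi_{n+d})'\equiv(1+\varepsilon_n)\psi''$ and $\chi_{n+d}=\chi_n'\equiv-\varepsilon_n\psi''$. This proves both statements for $n+d$.

The Wronskian of $y_0,t\chi_1,\dots,t\chi_n$ at $0$ is $n!\,\tau_n$, which gives (11). ∎

### Proof of (d) ⇒ (a) ⇒ (c) ⇒ (d), and of uniqueness

Let $(E,T)$ be admissible. By (11) all $W_n\ne0$. So there is a unique $f_n=t^n+O(t^{n+1})$ in $U_n$, and

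$$f_n\equiv n!\,(W_{n-1}/W_n)\,\varphi_n\pmod{U_{n-1}}.$$

Let $P$ have these dual series. Then $V_n=U_n$ and $\deg\varphi_n=n$, which is the required orthogonality with respect to the $u_j$. Also (7) holds, with

$$\gamma_n=\frac{W_{n-1}W_{n+d}}{W_nW_{n+d-1}}.$$

By (11), this is (6).

By Lemma 2, $\operatorname{span}(f_1/t,\dots,f_n/t)=\operatorname{span}(\chi_1,\dots,\chi_n)$. Since $\chi_n'=\chi_{n+d}$, criterion (7) shows that $P^{[1]}$ is a $d$-OPS. Thus (d) implies (a). Clearly (a) implies (c).

Now assume (c), and put $y=(f_0,\dots,f_d)^{\mathsf T}$. The series $f_0,\dots,f_d,f_1',\dots,f_j'$ form a basis of $V_{d+j}$. Lemma 1 therefore gives (10), with $E$ lower triangular with diagonal $\varepsilon_1,\dots,\varepsilon_d$, and with $T_{0d}=a_0\ne0$. Inductively $\varepsilon_{j+kd}=\varepsilon_j/(1+k\varepsilon_j)\ne-1$, so $1+k\varepsilon_j\neq0$ for all $k\geq1$. Since $\deg\varphi_n=n$, all $W_n\ne0$. The pair is therefore admissible, and it gives back $P$.

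For any admissible pair giving $P$, we have $y_0=f_0$ and $y_+=g\,(f_1,\dots,f_d)^{\mathsf T}$ for a unique $g\in G$. Moreover,

$$y_0,\dots,y_d,\ y_1',\dots,y_d'\ \text{ are linearly independent,}\tag{12}$$

because their degrees are $0,\dots,2d$. So $y$ determines the pair through (10). This proves uniqueness up to $G$ and freeness of the action.

Condition (b) is treated in Section 4.

## 3. Existence for all exponents

For fixed exponents, $\tau_n$ is a polynomial in the other entries of the pair. To prove the hypersurface statement of Theorem 1, it therefore suffices to exhibit one Hahn-classical sequence with these exponents. We use the hypergeometric moments of [12, 13, 14].

Put $\Omega_n(k)=\prod_{i=1}^n(1+k\varepsilon_i)$. From

$$1+(k+1)\varepsilon_i=(1+\varepsilon_i)(1+k\varepsilon_{i+d})\tag{13}$$

we get $\Omega_d(k)\Omega_n(k+1)=\Omega_n(1)\Omega_{n+d}(k)$.

Choose a polynomial $A$ of degree $d$ that vanishes at no nonnegative integer and at no point $-1/\varepsilon_i$. For a polynomial $p(k)$ define

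$$\langle p\rangle_n=\sum_{k\ge0}m_k\frac{p(k)}{\Omega_n(k)}\frac{t^k}{k!},\qquad m_k=\prod_{l=0}^{k-1}\frac{A(l)}{\Omega_d(l)}\neq0.$$

Let $k^{\underline n}=k(k-1)\cdots(k-n+1)$. The series $F_n=\langle k^{\underline n}\rangle_n$ has order exactly $n$, so up to constant factors the $F_n$ are the dual series of some $P$. Counting dimensions gives $V_n=\{\langle p\rangle_n:\deg p\le n\}$. Shifting $k$ gives

$$\Omega_n(1)F_n'=\big\langle A(k)(k+1)^{\underline n}\big\rangle_{n+d}\quad(n\ge0),\qquad \Omega_n(1)F_n/t=\big\langle A(k)k^{\underline{n-1}}\big\rangle_{n+d}\quad(n\ge1).$$

Now $\langle p\rangle_{n+d}$ lies in $V_{n+d-1}$ exactly when $p=(1+k\varepsilon_{n+d})p_1$ with $\deg p_1<n+d$. This fails for $p=A(k)(k+1)^{\underline n}$:

- If $\varepsilon_{n+d}=0$, the degree of $p$ is too large.
- Otherwise $p(-1/\varepsilon_{n+d})\ne0$. Indeed, for $n\ge1$ the number $1-1/\varepsilon_{n+d}=-1/\varepsilon_n$ is not a nonnegative integer.

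So $\deg F_n'=n+d$. On the other hand, (13) gives $\deg(F_n/t+\varepsilon_nF_n')<n+d$. Hence $P$ is a $d$-OPS satisfying (c), with the prescribed exponents. ∎

## 4. Differentiation and the explicit formula

**Lemma 3.** *Let $(E,T)$ be column-normalised, and let $t,D$ be any operators with $Dt-tD=1$. If $(u,w,z)$ satisfies (3), then $y=(u+th,\,tu,\,tw)^{\mathsf T}$ satisfies*

$$(LD-T)y+(0,u,w)^{\mathsf T}=0.$$

*Proof.* Using $Du=\lambda$, the three block rows of the left side are

$$z+\theta h-t(ah+bu+\rho w),$$

$$t\,[\varepsilon\lambda-(1+\varepsilon)h-cu-\pi w],$$

$$(I+F+F\theta)w-t\,[\ell(h-\lambda)+\nu u+Hw].$$

The first vanishes by the third line of (3), the second by the definitions of $h$ and $\lambda$, and the third by the second line of (3). ∎

Apply Lemma 3 to the series solution $\tilde y$ of $\mathcal S(E,T)$. By uniqueness in (2), we get $\tilde y_{j-1}=y_j/t$ for $1\le j\le d$. Thus $\tilde\varphi_{i-1}=\chi_i$ for all $i\geq1$.

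The first line of (3) shows that the new pair is *row-normalised*, meaning

$$\tilde T_{0+}=\mathbf e_d^{\mathsf T}(I-\tilde E).$$

In particular $\tilde T_{0d}=(1+\varepsilon)/(1+2\varepsilon)\ne0$. By (11),

$$\tau_n=\tilde W_{n-1}=\frac{(n-1)!}{\tilde C_1\cdots\tilde C_{n-1}}\,\tilde\tau_{n-1},\tag{14}$$

where the factor is nonzero and depends only on the exponents.

Since $\tau_1=T_{10}/(1+\varepsilon_1)$, this proves the admissibility criterion of Theorem 2. If $(E,T)$ is admissible, so is $\mathcal S(E,T)$. It is the pair of $P^{[1]}$, because $\tilde\varphi_{i-1}=\chi_i$. Iterating gives (d) ⇒ (b), and (b) ⇒ (a) is trivial. This completes the proof of Theorem 1.

**Proof of (5).** Fix $n$. In this proof $y,L,T,\Delta$ belong to $(E_n,T_n)$, while $f_j$ and $V_j$ belong to $P$. The components of $t^ny$ form a basis of $\operatorname{span}(f_n,\dots,f_{n+d})$. By (4), the exponents of $E_n$ are $\varepsilon_{n+j}/(1+n\varepsilon_{n+j})$. Hence $\Delta(k-n)$ is invertible for every integer $k\ge0$ other than $n$.

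We first claim that every relation

$$\xi\,\theta y+\eta\,y=t\,\zeta\,y\tag{15}$$

with rows $\xi,\eta,\zeta$ independent of $t$ has the form $(\xi,\eta,\zeta)=(ZL,ZK,ZT)$ for some row $Z$. Setting $t=0$ gives $\eta_0=0$. Take $Z=(\xi_0,\eta_+)$ and subtract $Z$ times (2). The remaining relation is trivial by (12), which proves the claim.

Put $p_j=P_j/j!$ and

$$\Sigma=\sum_{j\le n}p_j(x)f_j(t)=e^{xt}-p_{n+1}(x)t^{n+1}+O(t^{n+2}).$$

By (7) and Lemma 1, both $(x-\partial_t)\Sigma$ and $t^{-1}(t-\partial_x)\Sigma$ lie in $\mathbb C[x]\otimes V_{n+d}$. Both are $O(t^n)$. So there are polynomial rows $\alpha(x),\beta(x)$ with

$$(x-\partial_t)\Sigma=t^n\alpha y,\qquad (t-\partial_x)\Sigma=t^{n+1}\beta y.$$

The lowest terms in $t$ give $\alpha_0=(n+1)p_{n+1}$ and $\beta_0=p_{n+1}'$.

The operators $x-\partial_t$ and $t-\partial_x$ commute. Therefore

$$\beta\,\theta y+\big((n+1)\beta-\alpha'\big)y=t\,(x\beta-\alpha)y.$$

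This has the form (15), so there is a polynomial row $Z(x)$ with

$$\beta=ZL,\qquad (n+1)\beta-\alpha'=ZK,\qquad x\beta-\alpha=ZT.\tag{16}$$

In particular $Z_0=p_{n+1}'$. Differentiating the last equation and using the other two gives

$$Z'(xL-T)=Z(nL-K),\qquad\text{that is,}\qquad Z^{(k)}(0)\,\Delta(k-n)=Z^{(k+1)}(0)\,T.$$

If $k=\deg Z$, then $\Delta(k-n)$ must be singular, so $\deg Z=n$. The row $Z^{(n)}(0)$ annihilates $K$ and has zeroth entry $1$, so it equals $\mathbf e_0^{\mathsf T}$. Hence

$$Z^{(n-m)}(0)=\mathbf e_0^{\mathsf T}\,T\Delta(-1)^{-1}\cdots T\Delta(-m)^{-1}\qquad(1\le m\le n).$$

Since $\Delta(-m)^{-1}\mathbf e_0=-\mathbf e_0/m$, the zeroth entries give the terms $m\le n$ of (5). The constant term follows from $(n+1)p_{n+1}(0)=-(Z(0)T)_0$, which is contained in (16). This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Let $\mathbb K=\mathbb C(\varepsilon_1,\dots,\varepsilon_d)$, and let $\mathcal O$ be the polynomial ring over $\mathbb K$ in the remaining entries of the pair. By Section 3, $\tau_n$ is a nonzero element of $\mathcal O$. It is homogeneous in $T$ of degree

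$$\frac{n(n+1)}2+\sum_{i=1}^n\Big\lfloor\frac{i-1}d\Big\rfloor.\tag{17}$$

**Lemma 4.** *If $d\ge2$ and $n\ge2$, then $T_{10}$ does not divide $\tau_n$.*

*Proof.* The coefficients of $\tau_n$ are regular where all exponents vanish. So it suffices to find a pair with $E=0$, $T_{10}=0$ and $\tau_n\ne0$.

Take distinct nonzero numbers $s_1,\dots,s_d$ and numbers $\alpha_i>0$. Put

$$\omega=\prod_i(1-s_it)^{-\alpha_i},\qquad\Phi=\prod_i(1-s_it),\qquad Y_i=\frac{t\omega}{1-s_it}.$$

Then $Y_i/t=\omega+s_iY_i$ and $\omega'=\sum_i\alpha_is_i(\omega+s_iY_i)$. So for any invertible matrix $M$, the vector $y=(\omega,MY)$ solves a system (10) with $E=0$ and $T_{10}=\sum_iM_{1i}$. We need the first row of $M$ to lie in the hyperplane $\mathcal H$ of rows with sum zero.

The quotient $\chi_{md+j}/\omega$ is a rational function that vanishes at infinity, with denominator dividing $\Phi^{m+1}$. Its coefficients at $(1-s_it)^{-m-1}$, for $i=1,\dots,d$, form the $j$-th row of $M\Lambda$, where

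$$\Lambda=\operatorname{diag}\big(s_i^m(\alpha_i+1)_m\big).$$

By induction on $m$, the series $\chi_1,\dots,\chi_{md}$ form a basis of $\omega\Phi^{-m}\mathbb C[t]_{<md}$. This space has no nonzero element of order at least $md$. Hence $\tau_{md}\ne0$ for every $M$.

Now let $n=md+r$ with $0<r<d$. If $\tau_n=0$, the span of $\chi_1,\dots,\chi_n$ contains a nonzero element of $\omega\,t^n\Phi^{-m-1}\mathbb C[t]_{<d-r}$. Taking the same pole coefficients maps this space injectively onto a subspace $X\subset\mathbb C^d$ of dimension $d-r$, independent of $M$ and of the $\alpha_i$.

So $\tau_n\ne0$ whenever the first $r$ rows of $M$ span a complement of $X\Lambda^{-1}$. We can arrange this with the first row in $\mathcal H$ unless $\mathcal H\Lambda\subset X$. That inclusion forces $r=1$, hence $m\ge1$ and $\mathcal H\Lambda=X$. Changing $\alpha_1$ destroys this equality. ∎

**Proof of (a).** Let $\mathcal N$ and $\mathcal N'$ be the affine spaces over $\mathbb K$ of column-normalised and row-normalised pairs. The substitution (4) is an automorphism of $\mathbb K$. The map $\mathcal S:\mathcal N\to\mathcal N'$ is polynomial in the other entries, and it has a polynomial inverse, obtained as follows.

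1. The matrix $\tilde E$ determines $\varepsilon$, $F$ and $\pi$.
2. The equations $\tilde T_{00}=a-\sigma$ and $\tilde T_{dd}=\tilde\varepsilon_da-(1-\tilde\varepsilon_d)\sigma$ have determinant $2\tilde\varepsilon_d-1\ne0$. They determine $a$ and $\sigma$, hence $c$ and the linear forms $h,\lambda$.
3. The rest of the last row of $\tilde T$ determines $b$ and $\rho$.
4. The coefficient of $z$ in $h-\lambda$ is $2\tilde\varepsilon_d-1$. So the middle rows determine $\ell$, and then $\nu$ and $H$.

Thus $\mathcal S$ induces a ring isomorphism $\mathbb K[\mathcal N']\cong\mathbb K[\mathcal N]$. By (14), it sends $\tau_{n-1}|_{\mathcal N'}$ to a unit times $\tau_n|_{\mathcal N}$.

Column normalisation identifies $\mathcal O[1/T_{10}]$ with $\mathbb K[\mathcal N][g_{11}^{\pm1},g_{21},\dots,g_{d1}]$. Under this identification, $\tau_n$ is a unit times $\tau_n|_{\mathcal N}$.

Similarly, if $T_{0d}\ne0$, a unique $g\in G$ equal to the identity outside its last row brings $T_{0+}(I-E)^{-1}$ to $\mathbf e_d^{\mathsf T}$. This gives the same description of $\mathcal O[1/T_{0d}]$ in terms of $\mathcal N'$.

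We now use induction on $n$. The polynomial $\tau_1=T_{10}/(1+\varepsilon_1)$ is irreducible. Let $n\ge2$ and suppose that $\tau_{n-1}$ is irreducible. It is not proportional to $T_{0d}$: this is clear for $n=2$ and follows from (17) otherwise. So it remains irreducible in $\mathcal O[1/T_{0d}]$.

It follows in turn that $\tau_{n-1}|_{\mathcal N'}$ is irreducible, that $\tau_n|_{\mathcal N}$ is irreducible, and that $\tau_n$ is irreducible in $\mathcal O[1/T_{10}]$. By Lemma 4, $\tau_n$ is irreducible in $\mathcal O$. ∎

**Proof of (b).** Let $\mathbf z$ be the list of entries. Each $\tau_n$ is a nonzero element of $\mathbb Q(\mathbf z)$, so the pair is admissible. By (a) and (17), the fraction (6) is reduced over $\mathbb K$. Hence $\gamma_n\in\mathbb Q(\mathbf z)$ has degree at least $n^2$.

Suppose that $\gamma_n=A_n/B_n$ for infinitely many $n$. Let $\xi$ be a finite list containing the coefficients of the two recurrences and enough initial values. Running the recurrences gives, for those $n$,

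$$\gamma_nH_n(\xi)=G_n(\xi),\qquad H_n(\xi)\neq0,$$

where $G_n,H_n$ are polynomials over $\mathbb Q$ of degree $O(n)$.

Extend $\mathbf z$ to a transcendence basis $(\mathbf z,\mathbf z')$ of $\mathbb Q(\mathbf z,\xi)$, and represent this field by matrices over $\mathbb Q(\mathbf z,\mathbf z')$ through its regular representation. The finitely many matrices of $\xi$ have a common denominator. So the entries of the matrices of $G_n(\xi)$ and $H_n(\xi)$ have degree $O(n)$.

The element $\gamma_n$ acts as a scalar. Comparing at a nonzero entry of $H_n(\xi)$ shows that it has degree $O(n)$, a contradiction. ∎

## 6. Proof of Theorem 4

We use two classical facts due to Fuchs, Schlesinger and Jimbo–Miura; see [9, Appendix C] and [8, Chapter 3]. They concern local holomorphic families of $2\times2$ systems

$$v'=\sum_{p\in\{0,1,s\}}\frac{\mathcal R_p(s)}{x-p}\,v,$$

where $\mathcal R_p$ has eigenvalues $0,\mu_p$ and $\sum_p\mathcal R_p=\operatorname{diag}(\kappa_1,\kappa_2)$. For generic $(\mu,\kappa)$ these systems are nonresonant and irreducible.

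**(I)** The conjugacy class of the monodromy is constant if and only if, after conjugation by a holomorphic diagonal matrix,

$$\frac{d\mathcal R_p}{ds}=\frac{[\mathcal R_s,\mathcal R_p]}{s-p}\qquad(p=0,1).\tag{18}$$

**(II)** In that case the zero of the $(1,2)$ entry of the coefficient matrix solves Painlevé VI, with the parameters of Theorem 4 for $n=0$. Every solution arises locally in this way.

For a pair, Cramer's rule gives

$$\mathcal R_{12}(x)=\frac{T_{12}(x-T_{00})+T_{10}T_{02}}{\det(xL-T)},\qquad\det\mathcal R(x)=\frac{x-T_{00}}{\det(xL-T)}.\tag{19}$$

So $q_0$ is the zero of $\mathcal R_{12}$. It is invariant under $G$.

**Step 1: the family.** Since $\kappa_1\ne\kappa_2$, we can use $G$ to make $E$ diagonal. Put $A=L^{-1}T$ and $B=\operatorname{diag}(0,\kappa_1,\kappa_2)$. Let $\Pi_p$ be the spectral projections of $A$. Then

$$\mathcal R_p=(\Pi_p)_{++}E^{-1},\qquad\sum_p\mathcal R_p=E^{-1},\qquad\mu_p=\operatorname{tr}(\Pi_pB).$$

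In particular $\mathcal R_p$ has rank one. Starting from the given pair, solve

$$\dot A=\Pi_s+[B,\Pi_s],\tag{20}$$

where the dot is $d/ds$. The derivative of the eigenvalue labelled $p$ is $\operatorname{tr}(\Pi_p\dot A)=\delta_{ps}$, so the eigenvalues remain $0,1,s$. For $p=0,1$, first-order perturbation theory gives

$$\dot\Pi_p=\sum_{r\ne p}\frac{\Pi_r\dot A\Pi_p+\Pi_p\dot A\Pi_r}{p-r}=\frac{\Pi_sB\Pi_p-\Pi_pB\Pi_s}{s-p}.$$

The $++$ block, multiplied by $E^{-1}$, is (18). So the $\mu_p$ and the monodromy are constant.

Every solution of (18) arises in this way. At the initial point, factor each $\mathcal R_pE$ as a column times a row. The columns form a $2\times3$ matrix $X$ and the rows a $3\times2$ matrix $Y$, with $XY=I$. Add a zeroth row to $X$ and a zeroth column to $Y$ to obtain mutually inverse matrices $\hat X,\hat Y$. Then $A=\hat X\operatorname{diag}(0,1,s)\hat Y$ has the prescribed residues. By uniqueness for (18) and by (II), every solution of Painlevé VI occurs as $q_0$.

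**Step 2: nonvanishing.** Suppose that an off-diagonal entry $A_{ij}$ vanishes identically along (20), and let $k$ be the third index. Since $\Pi_s=A(A-1)/(s(s-1))$, equation (20) gives

$$(1+B_{ii}-B_{jj})\,A_{ik}A_{kj}\equiv0.$$

By genericity the constant factor is nonzero. So the off-diagonal entries of row $i$, or those of column $j$, all vanish. Some $\Pi_p$ then has diagonal $\mathbf e_i$ or $\mathbf e_j$, and so $\mu_p\in\{0,\kappa_1,\kappa_2\}$. This contradicts genericity.

Now take any holomorphic family of pairs with generic data and constant monodromy. By (I) and Step 1, up to $G$ it has locally the same $\mathcal R$ as a solution of (20). By (19), $\mathcal R$ determines $T_{00}$, $T_{12}$ and $T_{10}T_{02}$. Therefore none of $T_{10},T_{02},T_{12}$ vanishes identically in such a family.

**Step 3: $\mathcal S$ preserves monodromy.** Let $(E,T)$ be column-normalised. The linear map $J:(u,w,z)\mapsto(h,u,w)$ is invertible because $\varepsilon\ne0$.

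Suppose $\tilde L\hat y=\tilde T\tilde y$, and write $J\hat y=(\hat h,\hat u,\hat w)$. By (3) and the definition of $h$,

$$\hat h=ah+bu+\rho w,\qquad\varepsilon\hat u=(1+\varepsilon)h+cu+\pi w,\qquad\ell\hat u+F\hat w=\ell h+\nu u+Hw.$$

This says that $LJ\hat y=TJ\tilde y$. So $\tilde L^{-1}\tilde T$ is similar to $L^{-1}T$, and the singular points remain $0,1,s$.

Next let $\tilde v(x)$ solve $\tilde v'=\tilde{\mathcal R}\tilde v$, and put

$$\tilde y=-(x\tilde L-\tilde T)^{-1}(0,\tilde v)^{\mathsf T}.$$

Take $t=-d/dx$, and let $D$ be multiplication by $x$. Then $Dt-tD=1$ and $\tilde y_+=t\tilde v$, so $\tilde y$ satisfies (3). By Lemma 3, $v=(\tilde y_0,\tilde y_1)^{\mathsf T}$ solves $v'=\mathcal Rv$.

We have $v=\Gamma(x)\tilde v$, where $-\Gamma$ is the submatrix of $(x\tilde L-\tilde T)^{-1}$ with rows $0,1$ and columns $1,2$. Jacobi's identity for complementary minors gives

$$\det\Gamma=\pm\frac{\tilde T_{02}}{\det(x\tilde L-\tilde T)}\neq0.$$

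The two systems are thus related by an invertible rational matrix, so they have the same monodromy. The identity $\operatorname{tr}\mathcal R=\operatorname{tr}\tilde{\mathcal R}+(\log\det\Gamma)'$ and (4) give

$$\tilde\mu_p=\mu_p+1,\qquad(\tilde\kappa_1,\tilde\kappa_2)=(\kappa_2+1,\ \kappa_1+2).\tag{21}$$

These data are again generic.

**Conclusion.** By induction using Steps 2 and 3, each $(E_n(s),T_n(s))$ is meromorphic in $s$ and has constant monodromy, and its entries $(T_n)_{10},(T_n)_{02},(T_n)_{12}$ do not vanish identically. By Theorem 2, the family is admissible outside a countable set. By (II), (19) and (21), $q_n$ solves Painlevé VI with the stated parameters. ∎

## References

1. Y. Ben Cheikh, N. Ben Romdhane, On d-symmetric classical d-orthogonal polynomials, *J. Comput. Appl. Math.* 236 (2011), 85–93.
2. A. Boukhemis, E. Zerouki, Classical 2-orthogonal polynomials and differential equations, *Int. J. Math. Math. Sci.* (2006), Art. 12640.
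3. K. Douak, P. Maroni, Les polynômes orthogonaux « classiques » de dimension deux, *Analysis* 12 (1992), 71–107.
4. K. Douak, P. Maroni, Une caractérisation des polynômes d-orthogonaux « classiques », *J. Approx. Theory* 82 (1995), 177–204.
5. K. Douak, P. Maroni, On a new class of 2-orthogonal polynomials, I, *Integral Transforms Spec. Funct.* 32 (2021), 134–153; II, arXiv:2212.11949.
6. W. Hahn, Über die Jacobischen Polynome und zwei verwandte Polynomklassen, *Math. Z.* 39 (1935), 634–638; Über höhere Ableitungen von Orthogonalpolynomen, *Math. Z.* 43 (1937), 101.
7. J. Harnad, Dual isomonodromic deformations and moment maps to loop algebras, *Comm. Math. Phys.* 166 (1994), 337–365.
8. K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
9. M. Jimbo, T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, *Physica D* 2 (1981), 407–448.
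10. M. Kanki, J. Mada, T. Mase, T. Tokihiro, Irreducibility and co-primeness as an integrability criterion for discrete equations, *J. Phys. A* 47 (2014), 465204.
11. H. L. Krall, On derivatives of orthogonal polynomials II, *Bull. Amer. Math. Soc.* 47 (1941), 261–264.
12. H. Lima, Multiple orthogonal polynomials associated with branched continued fractions for ratios of hypergeometric series, arXiv:2208.03539.
13. H. Lima, A. Loureiro, Multiple orthogonal polynomials associated with confluent hypergeometric functions, *J. Approx. Theory* 260 (2020), 105484.
14. H. Lima, A. Loureiro, Multiple orthogonal polynomials with respect to Gauss' hypergeometric function, arXiv:2012.13913.
15. A. Loureiro, W. Van Assche, Threefold symmetric Hahn-classical multiple orthogonal polynomials, arXiv:1901.01121.
16. T. Mano, T. Tsuda, Hermite–Padé approximation, isomonodromic deformation and hypergeometric integral, *Math. Z.* 285 (2017), 397–431.
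17. P. Maroni, L'orthogonalité et les récurrences de polynômes d'ordre supérieur à deux, *Ann. Fac. Sci. Toulouse* 10 (1989), 105–139.
18. A. Saib, Some new perspectives on d-orthogonal polynomials, arXiv:1605.00049.
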